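\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Legendrian contact homology and transverse polygons]{Legendrian Contact Homology and Polygons Transverse to the Reeb Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Legendrian contact homology differential of a link in a closed contact $3$-manifold counts immersed polygons transverse to the Reeb flow, provided that each contractible Reeb orbit either has Conley--Zehnder index at least $3$ or is the central orbit of a small Weinstein $1$-handle. This extends the polygon count of Ekholm and Ng from $\#^k(S^1\times S^2)$ to its connected sums with arbitrary hypertight and dynamically convex manifolds, some of which have no strong symplectic filling. The result holds over $\Z$, for links in any generic position, and for any regular almost complex structure. In every closed contact $3$-manifold we also obtain a polygon count for the disks that avoid the binding of an open book.
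\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Legendrian contact homology assigns to a Legendrian link $\Lambda$ in a contact manifold $Y$ a differential graded algebra (DGA) generated by Reeb chords. Its differential counts holomorphic disks in $\R\times Y$. In dimension three one hopes to replace this count by combinatorics. For $Y=\R^3$, Chekanov \cite{Ch} counted immersed polygons in the link diagram, and Etnyre, Ng and Sabloff \cite{ENS} identified these polygons with holomorphic disks. Ekholm and Ng \cite[Theorem 4.1]{EN} proved the corresponding result for $\#^k(S^1\times S^2)$, the boundary of a subcritical Weinstein $4$-manifold. Their theorem concerns one family of contact forms, links in a normal form, and almost complex structures that are pulled back from the plane over the link diagram.

The Ekholm--Ng algebra has since been simplified by Etg\"u and Lekili \cite{EL}, and higher dimensions were treated by Karlsson \cite{Ka} and Asplund and Ekholm \cite{AE}. The effect of critical handles is described by the surgery formula \cite[Theorem 5.10]{BEE}. Combinatorial DGAs are also known for products of a surface with $\R$ \cite{Bj}, for circle bundles and Seifert spaces \cite{Sa,LS}, and for thickened convex surfaces \cite{ER}, where the comparison with holomorphic disks is a conjecture. These three-dimensional models start from a projection to a surface, and the known comparisons use a complex structure on that surface. A Reeb flow with a hyperbolic orbit preserves no complex structure on the contact planes, so this method is unavailable for a general flow.

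Our purpose is to do without the projection. Polygons make sense for every Reeb flow: they are immersed disks with convex corners, transverse to the flow, and considered up to sliding along flow lines. In Section~\ref{sec:comb} we use them to define a differential. A $1$-handle requires one new ingredient, a move that replaces one hemisphere of its belt sphere by the other. Polygons related by such moves are counted only once.

Our main result is Theorem~\ref{thm:main}. Its first part holds for all contact forms and all cylindrical almost complex structures $J$. It says that rigid holomorphic disks are transversely cut out, inject into the set of polygons, and carry the same signs as in $\R^3$. The second part holds for \emph{admissible} forms, whose contractible orbits have Conley--Zehnder index at least $3$ apart from the central orbits of small $1$-handles. It says that each class of polygons contains exactly one holomorphic disk. Thus the holomorphic and combinatorial differentials are equal, and the former is independent of $J$ at chain level.

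The forms used in \cite{EN} are admissible below any prescribed action, and for them the theorem removes the restrictions on the link and on $J$. Admissible forms exist in the same sense on
\[
Y_1\#\cdots\#Y_n\,\#^k(S^1\times S^2)
\]
whenever each $Y_i$ is hypertight or dynamically convex. The case treated in \cite{EN} is $n=1$, $Y_1=S^3$. The possible summands include all contact Anosov manifolds and all tight $3$-tori. For Anosov flows the result is Chekanov's count, carried out in the orbit plane.

One would like a formula for every contact form, and we do not achieve this. A literal bijection between disks and polygons already fails on $S^1\times S^2$, see Section~\ref{ssec:handle}. When contractible orbits of index at most $1$ are present, the differential involves disks anchored in a filling. We treat neither these nor general orbits of index $2$. In an arbitrary closed contact $3$-manifold we have the first part of Theorem~\ref{thm:main}, and we have Theorem~\ref{thm:book}, which counts the disks that avoid the binding of an open book.

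Several ideas in the proof come from the theory of curves without boundary. The winding arguments are those of Hofer, Wysocki and Zehnder \cite{HWZ2,HWZ3}, and automatic transversality follows \cite{HLS,We}. Pages of planar open books were deformed to holomorphic curves in \cite{ACH}. The pair of planes in a $1$-handle was studied by Fish and Siefring \cite{FS}; see also \cite{OS} for index $2$ orbits in cylindrical contact homology. Our move is akin to Fried's resolution of transverse surfaces \cite{Fr}.

The paper is arranged as follows. Section~\ref{sec:comb} contains the definitions and Section~\ref{sec:ex} the examples. In Section~\ref{sec:disks} we state the main result and prove uniqueness, and in Section~\ref{sec:exist} we prove existence. Appendix~\ref{app} collects the local facts about $1$-handles.

\section{Combinatorial definition of the algebra}\label{sec:comb}

Throughout, $Y$ is a closed $3$-manifold with contact form $\alpha$, contact structure $\xi$, Reeb field $R$ and Reeb flow $\varphi^t$. We write $\pi\colon TY\to\xi$ for the projection along $R$. We fix $E\in(0,\infty]$ and call a chord or closed orbit \emph{short} if its action is less than $E$. An oriented Legendrian link $\Lambda$ is \emph{generic} if its short chords are nondegenerate, embedded and pairwise disjoint. When $\alpha$ is nondegenerate, this holds after a small perturbation of $\Lambda$.

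\subsection{Admissible contact forms}

The boundary of the Weinstein $1$-handle of \cite[Section 4.2]{EN} is
\[
V_\delta=\{\tfrac12r^2+2x^2-y^2=\delta^2\}\subset\R^2\times\R^2,\qquad
\alpha=\tfrac12r^2\,d\theta+2x\,dy+y\,dx,
\]
where $(r,\theta)$ are polar coordinates on the first factor. Its Reeb field is
\begin{equation}\label{eq:reeb}
R=(\tfrac14r^2+4x^2+y^2)^{-1}\,(\tfrac12\pa_\theta+y\,\pa_x+2x\,\pa_y),
\end{equation}
and the function $h=2x^2-y^2$ is constant along the flow. The belt sphere $\{y=0\}$ consists of the hyperbolic orbit $\gamma=\{x=y=0\}$ and the hemispheres $H^\pm=\{y=0,\ \pm x>0\}$, which are transverse to $R$. The orbit $\gamma$ has period $2\pi\delta^2$, and $\CZ(\gamma^m)=2m$ \cite[Lemma 4.2]{EN}. Its stable and unstable manifolds make up $\{h=0\}$, and we call the four components of $\{h\neq0\}$ \emph{quadrants}.

\begin{definition}
A \emph{neck} in $Y$ is the image of $\gamma$ under an embedding, preserving the contact forms, of a neighborhood of the belt sphere of some $V_\delta$. The form $\alpha$ is \emph{admissible} if $c_1(\xi)$ vanishes on $\pi_2(Y)$ and every short contractible orbit is nondegenerate and of one of the following kinds:
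\begin{itemize}
\item an orbit with $\CZ\ge3$;
\item a neck whose period is minimal among contractible orbits.
\end{itemize}
Orbits here include multiple covers, and indices are computed in trivializations over spanning disks.
\end{definition}

From now on a neck means a short neck of an admissible form, with a fixed embedding of its model. In particular all necks have the same period.

\subsection{Polygons}

\begin{definition}
A \emph{polygon} is a triple $(P,\iota,g)$, where $P$ is a compact oriented disk with convex corners, $\iota\colon P\to Y$ is a smooth map with $\iota^*d\alpha>0$, and $g$ consists of a smooth real function on each closed edge of $P$. We require that:
\begin{itemize}
\item as $\pa P$ is traversed positively, $g$ jumps up at one corner, the \emph{positive} corner, and down at all the others;
\item the arcs $p\mapsto\varphi^{g(p)}(\iota(p))$ are Legendrian near the corners.
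\end{itemize}
We identify triples that differ by a diffeomorphism or by a \emph{sliding}
\[
(\iota,g)\longmapsto(\varphi^{f}\iota,\ g-f),\qquad f\in C^\infty(P).
\]
\end{definition}

Here $\varphi^f\iota$ denotes the map $p\mapsto\varphi^{f(p)}(\iota(p))$. The jumps of $g$ give Reeb chords that join the above arcs into a loop, the \emph{rim} of the polygon. The \emph{area} $\int_P\iota^*d\alpha$ is the integral of $\alpha$ over the rim. A polygon is \emph{on $\Lambda$} if its arcs lie in $\Lambda$ and its positive chord is short. Its area is then less than $E$.

In $\R^3$, projection along the flow identifies the polygons on $\Lambda$ with those counted by Chekanov.

\subsection{Moves across a neck}

Fix a neck and a small $\rho>0$. Let $\kappa$ be a curve in the strip $|y|\le\rho$ of the $(x,y)$-plane along which $dh>0$. We require that $\kappa$ starts at one of the points $(0,\pm\rho)$ along the $y$-axis, follows the $x$-axis where $h\ge\rho^2$, and ends where $h=\delta^2$. The part of $V_\delta$ over $\kappa$ is a disk transverse to $R$. We call it a \emph{cap}, and we call its subdisk $\{h\ge0\}$ the \emph{core}. The core has area $2\pi\delta^2$.

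Up to sliding, a cap is determined by the endpoints of $\kappa$. The two caps with a given starting point agree near their boundary. In one of them the boundary of the core lies in the stable manifold of $\gamma$, and in the other it lies in the unstable manifold. We call these caps \emph{stable} and \emph{unstable}.

\begin{definition}
A \emph{stable core} of a polygon $Q$ is a disk $\Delta$ in its interior such that, after sliding, a neighborhood of $\Delta$ maps diffeomorphically onto a stable cap and $\Delta$ maps onto its core. Unstable cores are defined likewise. The \emph{forward move} along $\Delta$ replaces the stable cap by the unstable cap with the same boundary. Its inverse is a \emph{backward move}. Polygons are \emph{equivalent}, written $P\sim P'$, if they are related by finitely many moves.
\end{definition}

A trajectory that has reached the local stable manifold approaches $\gamma$ monotonically. So the sliding onto a given cap is unique near $\Delta$, and the result $Q'$ of the move depends only on $Q$ and $\Delta$. Moves preserve the rim. If there are no necks, equivalent polygons are equal.

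Let $\Delta'\subset Q'$ be the new core. In the region $h<0$ the flow carries the stable cap to the unstable one, in a time that tends to infinity as $h\to0$. Hence there are a diffeomorphism $\psi\colon Q\setminus\Delta\to Q'\setminus\Delta'$ and a smooth function $\tau$ such that
\begin{equation}\label{eq:move}
\iota'\circ\psi=\varphi^\tau\iota,\qquad g'\circ\psi=g-\tau,
\end{equation}
and $\tau\to+\infty$ at $\Delta$.

\subsection{The differential}

Let $\alpha$ be admissible and $\Lambda$ generic, and choose a base point on each component of $\Lambda$. Let $\A$ be the tensor algebra on the short chords over $\Z[\mathbf t,\mathbf t^{-1}]=\Z[H_1(\Lambda)]$. It carries the usual Maslov grading, which plays no role below.

We use the sign rule of \cite[Section 2.4]{EN}. At each chord, project the two strands along the flow to a transverse disk oriented by $d\alpha$. This gives a crossing whose overstrand contains the end of the chord. If the crossing is right-handed, which in $\R^3$ means that it has even degree, shade the two quadrants of the crossing on one side of the understrand. The other choice of side amounts to changing the sign of the generator. Let $\sgn(P)$ be $-1$ raised to the number of shaded corners of $P$. We set
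\begin{equation}\label{eq:diff}
\pa c=\sum_{[P]}\sgn(P)\,\mathbf t^{-n(P)}\,b_1\cdots b_m
\end{equation}
and extend by the Leibniz rule. The sum is over equivalence classes of polygons on $\Lambda$ with positive chord $c$. The $b_i$ are the negative chords in order, and $n(P)$ records the signed passages of the rim through the base points. Finiteness of the sum will follow from Theorem~\ref{thm:main}.

\subsection{Comparing equivalent polygons}

The next lemma is all that the analysis needs to know about long chains of moves.

\begin{lemma}\label{lem:compare}
If $P\sim P'$, then there are a connected open set $U\subset P$ containing $\pa P$, an embedding $\psi\colon U\to P'$ with $\psi(\pa P)=\pa P'$, and a proper smooth function $\tau\colon U\to\R$ that satisfy \eqref{eq:move}.
\end{lemma}

\begin{proof}
We first check that distinct stable cores of a polygon are disjoint. Suppose that their boundaries meet at $p$. For large $t$, the map $\varphi^t\circ\iota$ sends both boundaries into the local stable manifold of one neck. The preimage of this surface is a curve, so the boundaries agree near $p$, and hence everywhere. Cores with disjoint boundaries cannot be nested, since all cores have the same area. The same argument applies to unstable cores.

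Moves along disjoint cores commute. Thus two different backward moves from one polygon can be completed to a commuting square. It follows that $P$ and $P'$ arise from a common polygon $Q$ by two chains of forward moves. Choose these with least total length. Identify points through the maps $\psi$, and let $K,K'\subset Q$ be the compact sets of points that are eventually removed by the first and second chain. We claim that $K\cap K'=\varnothing$.

Arrange the chains as the bottom row $Q_{i0}$ and left column $Q_{0j}$ of a grid, and fill in commuting squares. This is possible as long as the two cores to be moved in $Q_{ij}$ are distinct. In a commuting square, and hence in any filled rectangle, a point that is present all along the bottom and left sides is present throughout. The same holds for the top and right sides. If the two cores in some $Q_{ij}$ coincided, this core would be present along the top and right sides of the rectangle from $Q_{00}$ to $Q_{ij}$, and so throughout it. Its move could then be commuted to the start of both chains, contradicting minimality. Therefore the whole grid can be filled. A point removed from both $Q_{i0}$ and $Q_{0j}$ would be present in $Q_{ij}$ and lie in two disjoint cores there. This proves the claim.

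The set $Q\setminus(K\cup K')$ embeds in both $P$ and $P'$. The flow time from $Q$ to $P$ tends to $+\infty$ at $K$ and is smooth across $K'$. For $P'$ the roles of $K$ and $K'$ are exchanged. The difference of the two times is therefore proper, and we take $U$ to be the component containing the boundary.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Connected sums}

A contact form is \emph{hypertight} if it has no contractible orbits. It is \emph{dynamically convex} if $c_1(\xi)$ vanishes on $\pi_2(Y)$ and all contractible orbits have $\CZ\ge3$. Hypertight forms and nondegenerate dynamically convex forms are admissible with $E=\infty$, and have no necks.

Strictly convex hypersurfaces in $\R^4$ are dynamically convex \cite{HWZ3}. Hypertight forms exist on every closed orientable irreducible toroidal $3$-manifold \cite{CH}. They include the forms $\cos(nz)\,dx+\sin(nz)\,dy$ on $T^3$, whose contact structures are not strongly fillable for $n\ge2$ \cite{El}.

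\begin{proposition}
Suppose that each of $Y_1,\dots,Y_n$ carries a hypertight or a nondegenerate dynamically convex form, and let $k\ge0$ and $E<\infty$. Then $Y_1\#\cdots\#Y_n\#^k(S^1\times S^2)$ has admissible forms that are arbitrarily close to the given ones outside arbitrarily small balls.
\end{proposition}

\begin{proof}
A small perturbation makes the hypertight forms nondegenerate without creating short contractible orbits. Choose attaching points so that no trajectory with length in $(0,E+1]$ begins and ends at one of them. Attach $1$-handles with the same small $\delta$ inside small balls around these points, as in \cite[Section 4.2]{EN}. A short orbit that meets the modified region must stay close to a single handle. By \cite[Lemma 4.4]{EN} it is a cover $\gamma^m$ of a neck, and has index $2m$. For small $\delta$ the necks have minimal period. Finally, $c_1(\xi)$ vanishes on the belt spheres, and hence on $\pi_2$.
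\end{proof}

The forms of \cite{EN} on $\#^k(S^1\times S^2)$ arise by attaching equal handles to an irrational ellipsoid. By \cite[Lemma 4.4 and Corollary 4.7]{EN}, they are admissible for any given $E<\infty$ once their parameters are small.

\subsection{Anosov flows and open books}

Suppose that the Reeb flow is Anosov. Its lift to the universal cover is then conjugate to translation on $O\times\R$, where the orbit space $O$ is a plane \cite{Ba,Fe}. In particular $\alpha$ is hypertight. Polygons on $\Lambda$ are the $\pi_1(Y)$-orbits of immersed convex polygons in $O$ with one positive corner and with boundary on the projection of the lifted link. By Theorem~\ref{thm:main} these compute the differential for every $J$, although $O$ has no invariant smooth complex structure.

Similarly, every closed contact $3$-manifold has a Reeb flow for which the pages of an open book are global surfaces of section \cite{Gi}. After a stabilization the page is not a disk. The infinite cyclic cover of the complement of the binding is the product of an open page with $\R$. So the polygons in Theorem~\ref{thm:book} are ordinary immersed polygons in the page.

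\subsection{Polygons in a $1$-handle}\label{ssec:handle}

The constant term in the internal differential of \cite{EN} is found there indirectly, from the vanishing of the symplectic homology of the ball \cite[Lemma 5.13]{EN}. The corresponding polygon can be seen explicitly.

Perturb the standard strand to the Legendrian curve $x=\eta>0$, parametrized by $y$, with $\frac12r^2d\theta=-2\eta\,dy$ and $\theta(0)=0$. Its part $|y|<\sqrt2\eta$ slides into $H^+$. By \eqref{eq:reeb}, the point with parameter $y$ arrives at
\[
\tfrac12r^2=\delta^2-2\eta^2+y^2,\qquad
\Theta(y)=\theta(y)-\tfrac1{2\sqrt2}\operatorname{artanh}\tfrac{y}{\sqrt2\eta},
\]
where $\Theta$ is the new angle. The function $\Theta$ is odd, decreasing and onto $\R$, so the image is a double spiral. Its $p$th double point is the chord that winds $p$ times around the handle. The innermost loop bounds a convex monogon in $H^+$. This monogon has area less than $2\pi\delta^2$, so it admits no move. By Theorem~\ref{thm:main} it is represented by exactly one holomorphic disk, for every regular $J$.

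The moves cannot be left out of \eqref{eq:diff}. Take a neck in $S^1\times S^2$, and a stable and an unstable cap with the same boundary. In the annulus where they coincide, draw an essential simple loop with one convex corner. Lift it to a Legendrian arc, and after a small perturbation complete the arc to a generic knot. For $E$ large enough the two caps give two polygons on this knot. They are distinct, since they differ in homology by the belt sphere. They are also equivalent, so at most one of them is holomorphic.

\section{From holomorphic disks to polygons}\label{sec:disks}

\subsection{Main result and plan of Sections~\ref{sec:disks} and~\ref{sec:exist}}

Let $a$ be the first coordinate on $\R\times Y$. An almost complex structure $J$ is \emph{cylindrical} if it is translation invariant, $J\pa_a=R$, and $J$ preserves $\xi$ and is compatible with $d\alpha$ there. A \emph{disk} is a finite energy $J$-holomorphic map
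\[
u=(a,v)\colon(\dot D,\pa\dot D)\to(\R\times Y,\R\times\Lambda),
\]
up to reparametrization. Here $\dot D$ is the unit disk $D$ with one positive boundary puncture, at a short chord, and any number of negative ones. The index of $u$ includes translation, and $u$ is \emph{rigid} if $\ind u=1$.

We call $J$ \emph{regular} if all nontrivial disks are transversely cut out, including those with additional negative interior punctures at contractible orbits. Generic $J$ are regular \cite[Section 5.1]{EN}. For admissible $\alpha$ and regular $J$, each short contractible orbit has degree $\CZ-1\ge1$. Compactness \cite{BEHWZ} then shows that there are finitely many rigid disks with a given positive chord, up to translation. The Legendrian homology differential $\pa_{\mathrm H}$ on $\A$ is the signed count of these disks. For $\#^k(S^1\times S^2)$ this agrees with the count of disks anchored in the filling \cite[Corollary 5.5]{EN}.

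\begin{theorem}\label{thm:main}
Let $\alpha$ be a contact form on a closed $3$-manifold, let $\Lambda$ be a generic Legendrian link, and let $J$ be cylindrical.
\begin{itemize}
\item[(a)] Every rigid disk $u$ is transversely cut out and projects to a polygon $P(u)$ on $\Lambda$. This polygon determines $u$ up to translation, and the sign of $u$ is $\sgn(P(u))$.
\item[(b)] Suppose that $\alpha$ is admissible. If there are necks, suppose also that $J$ is regular. Then each equivalence class of polygons on $\Lambda$ contains $P(u)$ for exactly one rigid disk $u$, up to translation. Consequently
\[
(\A,\pa_{\mathrm H})=(\A,\pa)
\]
over $\Z[\mathbf t,\mathbf t^{-1}]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:book}
Let $B\subset Y$ be the binding of an open book whose page is not a disk. Suppose that $R$ is tangent to $B$ and transverse to the interiors of the pages, and let $\Lambda\subset Y\setminus B$ be generic. For every cylindrical $J$, the map $u\mapsto P(u)$ is a bijection from rigid disks disjoint from $\R\times B$, up to translation, to polygons on $\Lambda$ in $Y\setminus B$.
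\end{theorem}

In this section we prove Theorem~\ref{thm:main}(a) and the uniqueness in (b). In Section~\ref{sec:exist} we shrink a given polygon until it is known to be holomorphic, and then let it grow back.

For that purpose we also consider disks whose boundary arcs lie on the cylinders over the successive arcs of an arbitrary rim, with punctures at its chords. These boundary conditions are totally real, because the arcs are nowhere tangent to $R$. They are Lagrangian near the punctures. Lemmas \ref{lem:index}--\ref{lem:unique} hold in this generality.

\subsection{Index and transversality}

If $j$ is the complex structure of the domain, the Cauchy--Riemann equation says that $\pi\, dv$ is complex linear and that
\begin{equation}\label{eq:CR}
v^*\alpha=-da\circ j.
\end{equation}
Choose flow box coordinates $(z,w)\in\R\times\R^2$ with $R=\pa_z$. Then $w_s+J(z,w)w_t=0$, and along the boundary $w$ lies on a curve, which we may straighten. Differentiating, we see that $w_s$ solves a linear Cauchy--Riemann equation with a real boundary condition. By the similarity principle, $\pi\,dv$ either vanishes identically or has isolated zeros of positive order, in the interior and on the boundary.

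Suppose that $\pi\,dv\not\equiv0$, and consider a puncture at a chord of length $T$. Use a flow box along the chord and strip coordinates $(s,t)\in[0,\infty)\times[0,1]$. The asymptotic formula \cite{Ab,RS} states that, with all derivatives,
\begin{equation}\label{eq:asym}
a+iz=\pm T(s+it)+\mathrm{const}+o(1),\qquad
w=e^{-\mu s}\bigl(e(t)+o(1)\bigr).
\end{equation}
Here $\mu>0$, and $e$ is a nonzero solution of $e'=-\mu Je$ whose endpoints lie on the two boundary lines. Such a solution turns monotonically through an angle $\vartheta+k\pi$, where $\vartheta\in(0,\pi)$ is determined by the lines and $k\ge0$. We call $k$ the \emph{excess}. The angle increases strictly with $\mu$, so $k$ determines $\mu$, and determines $e$ up to a real factor. Solutions of linear Cauchy--Riemann equations with such ends have asymptotics of the same form.

\begin{lemma}\label{lem:index}
Suppose that $\pi\,dv\not\equiv0$. Let $Z_{\mathrm{int}}$ and $Z_\pa$ count its interior and boundary zeros with multiplicity, and let $k_i$ be the excesses. Then
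\[
\ind u=1+2Z_{\mathrm{int}}+Z_\pa+\sum_i k_i.
\]
\end{lemma}

\begin{proof}
Trivialize $v^*\xi$ compatibly with the flow boxes. Close up the path of boundary lines by clockwise rotations through the angles $\vartheta_i$, and let $\mu_0$ be the Maslov index of the resulting loop. If there are $m$ negative punctures, the standard index formula reads $\ind u=\mu_0+m$. By the argument principle for $\pi\,dv$, the boundary line turns along the edges through a total angle
\[
2\pi+2\pi Z_{\mathrm{int}}+\pi Z_\pa+\sum_{i=0}^m(\vartheta_i+k_i\pi-\pi).
\]
Thus $\mu_0=1-m+2Z_{\mathrm{int}}+Z_\pa+\sum k_i$.
\end{proof}

We call $u$ a \emph{holomorphic polygon} if $\pi\,dv$ is nowhere zero and all excesses vanish. Then $v^*d\alpha>0$. By \eqref{eq:asym}, $w$ maps each end diffeomorphically onto a punctured neighborhood of the vertex of a convex sector. Sliding the ends to $\{z=0\}$ and adding the vertices gives a polygon $P(u)$.

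Every rigid disk on a generic link is a holomorphic polygon. Indeed, if $\pi\,dv\equiv0$, then $v$ lies in one trajectory and the negative chords subdivide the positive one. By genericity $u$ is then a trivial strip, which has index $0$. Otherwise Lemma~\ref{lem:index} applies.

\begin{lemma}\label{lem:regular}
Holomorphic polygons are transversely cut out.
\end{lemma}

\begin{proof}
A holomorphic polygon $u$ is immersed. The tangential part of the linearized operator, with the variations of conformal structure, is onto, and its kernel consists of infinitesimal automorphisms. So it suffices to show that the induced operator on the normal line bundle $N_u$, which has index $1$, is onto.

The normal component $\nu$ of $\pa_a$ satisfies the boundary condition. It is nowhere zero because $v$ is an immersion. On each end it is asymptotic to a constant multiple of $w_s$, so it has excess zero. Let $\eta\ne0$ lie in the kernel. Then $\eta/\nu$ is real on the boundary, and the argument principle gives
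\[
2Z_{\mathrm{int}}(\eta)+Z_\pa(\eta)+\sum_ik_i(\eta)=0.
\]
Hence $\eta$ has no zeros, and evaluation at a boundary point embeds the kernel in a real line. The cokernel therefore vanishes.
\end{proof}

The proof does not use that $\nu$ lies in the kernel. It applies to every real Cauchy--Riemann operator on $N_u$ with the same boundary condition and with ends of the above form.

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
If $u,u'$ are holomorphic polygons and $P(u)$, $P(u')$ are equal or equivalent, then $u'$ is a translate of $u$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:compare} gives a connected neighborhood $U\subset D$ of $\pa D$, an embedding $\psi\colon U\to D$, and a function $\tau$ defined away from the punctures, such that $v'\circ\psi=\varphi^\tau v$. The function $\tau$ vanishes on the edges, and $|\tau|\to\infty$ at the frontier of $U$. For equal polygons we have $U=D$. Put
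\[
W=(a'\circ\psi-a)+i\tau .
\]

The complex structure $j$ is the pullback of $J|_\xi$ by $\pi\,dv$. The complex structure $j'$ induced on $U$ by $\psi$ is its pullback by $d\varphi^\tau\circ\pi\,dv$. Thus $j'-j=O(|\tau|)$ locally. Since $(\varphi^\tau v)^*\alpha=v^*\alpha+d\tau$, equation \eqref{eq:CR} gives
\[
d\tau+d(a'\circ\psi-a)\circ j=d(a'\circ\psi)\circ(j-j').
\]
Hence, locally away from the punctures,
\begin{equation}\label{eq:sim}
|\bar\pa W|\le C|\tau|\le C|W-c|\qquad\text{for every }c\in\R .
\end{equation}

Near a puncture, $\psi$ is determined by $w'\circ\psi=w$. Both disks have excess zero and cover the same sector. So \eqref{eq:asym} gives $\psi(s,t)=(s+\mathrm{const},t)+o(1)$, and $W$ has a real limit at the puncture. Away from the punctures $a$ and $a'\circ\psi$ are bounded. Thus $W$ is continuous and proper on $U$, is real on $\pa D$, and has bounded real part.

Extend $W$ by reflection to the double of $U$ along $\pa D$. The extension is a proper map to $\C$ that is not onto, so it has degree zero. Suppose that $W|_{\pa D}$ is not constant. Choose a real value $c$ that is attained, but not at a puncture. By \eqref{eq:sim} and the similarity principle, all preimages of $c$ are isolated and have positive local degree. This is a contradiction.

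Therefore $W$ is constant on $\pa D$, and by the similarity principle it is constant on $U$. So $\tau=0$, properness gives $U=D$, and $u'\circ\psi$ is a translate of $u$.
\end{proof}

\subsection{Orientations and signs}

We use the orientation scheme of \cite[Section 5.4]{EN}, which is adapted from \cite[Section 4.5]{EES}. It requires a trivialization of $T(\R\times\Lambda)$, for which we take $\pa_a$ and the positive tangent vector $\dot\Lambda$. It also requires oriented capping operators. In a flow box every chord is an ordinary crossing, and we use the capping operators of a crossing of the same parity in $\R^3$.

\begin{lemma}\label{lem:sign}
The sign of a rigid disk $u$ is $\sgn(P(u))$.
\end{lemma}

\begin{proof}
The sign is determined by the linearized problem at $u$, the data just chosen, and the kernel element $\pa_a$. It is constant along a path of surjective linear problems. Let $\varepsilon_0,\dots,\varepsilon_m\in\{\pm1\}$ record whether the edges run with or against $\Lambda$. We claim that the sign depends only on this list.

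Split $u^*T(\R\times Y)=T\dot D\oplus N_u$ orthogonally, and trivialize $N_u$ by $\nu/|\nu|$. The boundary condition is then $T\pa\dot D\oplus\R$. The operator is upper triangular, with the standard operator on $T\dot D$. Along the $i$th edge, $\varepsilon_i\dot\Lambda$ is a positive multiple of the boundary tangent modulo $\pa_a$, and $\pa_a$ has positive normal component. At the punctures the splitting converges to $\langle\pa_a,R\rangle\oplus\xi$, and $\nu/|\nu|$ turns through the convex angle.

These conditions determine the boundary frame and the identifications with the caps up to homotopy, once the $\varepsilon_i$ are given. The remaining data are the conformal structure, the off-diagonal term, and the normal operator with its ends. They vary in connected sets. By the remark after Lemma~\ref{lem:regular}, all the resulting problems are surjective, and their kernels are oriented by evaluating the normal component at a boundary point. This proves the claim.

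Every list $\varepsilon_0,\dots,\varepsilon_m$ occurs for a polygon in some knot diagram in $\R^3$. There the sign is $-1$ raised to the number of shaded corners, by \cite[Theorem 4.32]{EES} and \cite[Lemma 5.18]{EN}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(a) and of the uniqueness in (b).

\section{From polygons to holomorphic disks}\label{sec:exist}

Until the proof of Theorem~\ref{thm:book} we assume that $\alpha$ is admissible. We fix $J$ and a polygon $(P,\iota,g)$ on $\Lambda$.

\subsection{Shrinking a polygon}

The map
\[
\Phi\colon P\times\R\to Y,\qquad\Phi(p,z)=\varphi^z(\iota(p)),
\]
is a local diffeomorphism, and $\Phi^*\alpha=dz+\lambda$ with $\lambda=\iota^*\alpha$. Identify $P$ with a convex domain in $\R^2$ that has $0$ in its interior. After sliding, and changing the identification near $0$, we may assume that $\lambda=-p_2\,dp_1$ near $0$.

Let $g_0$ be a Legendrian lift of the edges of $P$ for the form $dz-p_2\,dp_1$, with jumps of the same signs as those of $g$. Choose a smooth family of polygons
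\[
P_\sigma=(\sigma P,\iota,g_\sigma),\qquad 0<\sigma\le1,
\]
with $g_1=g$ and with $g_\sigma(\sigma p)=\sigma^2g_0(p)$ for small $\sigma$. Such a family exists because the conditions on $g_\sigma$ are convex. The rims need not be Legendrian away from the corners, and need not be embedded. All $P_\sigma$ have area less than $E$.

\begin{lemma}\label{lem:start}
For small $\sigma$ there is a holomorphic polygon $u$ with $P(u)=P_\sigma$.
\end{lemma}

\begin{proof}
Pull $J$ back by $\Phi$, and then by the dilation $(a,p,z)\mapsto(\sigma^2a,\sigma p,\sigma^2z)$. The boundary condition becomes the fixed one given by $g_0$. As $\sigma\to0$, the almost complex structures converge on compact subsets of $\R^3$ to the lift of a constant complex structure on the plane. For this limit, the Riemann map onto $P$ lifts to a holomorphic polygon \cite[Section 7]{ENS}. By Lemma~\ref{lem:regular} the solution persists for small $\sigma$, and by Lemma~\ref{lem:index} it remains a holomorphic polygon. Its projection to the plane is an immersion with boundary $\pa P$, hence a diffeomorphism onto $P$.
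\end{proof}

Let $Q$ be any polygon with the same rim as $P_\sigma$. A neighborhood of $\pa Q$ slides onto a neighborhood of $\pa P_\sigma$ in $P_\sigma$. So for $\sigma'\ge\sigma$ we can attach the collar $\sigma'P\setminus\sigma P$ to $Q$. For $\sigma'$ slightly less than $\sigma$ we can remove a collar instead. Denote the result by $Q^{\sigma'}$. A chain of moves involves finitely many compact cores, and therefore
\begin{equation}\label{eq:collar}
Q\sim P_\sigma\ \Longrightarrow\ Q^{\sigma'}\sim P_{\sigma'}
\qquad\text{if $\sigma'\ge\sigma$, or if $\sigma'$ is close enough to $\sigma$.}
\end{equation}

\subsection{Interior punctures}

We recall the following from \cite{HWZ1,HWZ2}. Consider an interior puncture at a nondegenerate contractible orbit, on a curve with $\pi\,dv\not\equiv0$. In cylindrical coordinates the normal displacement from the orbit is $e^{-\mu|s|}(e(t)+o(1))$, where $e$ is an eigenfunction of the asymptotic operator. The \emph{winding} of the puncture is the winding number of $e$, or equivalently of $\pi\,\pa_sv$, in a trivialization over a spanning disk. It satisfies
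\begin{equation}\label{eq:wind}
\text{winding}\le\tfrac12\CZ\ \text{ at positive punctures},\qquad
\text{winding}\ge\tfrac12\CZ\ \text{ at negative punctures}.
\end{equation}

A \emph{punctured holomorphic polygon} is defined like a holomorphic polygon, except that it has $q\ge0$ negative interior punctures at necks, each of winding $1$. By Lemma~\ref{lem:planes}, a neck bounds exactly two holomorphic planes $u^\pm$, which slide onto $H^\pm$. Let $\epsilon$ be a choice of one plane at each interior puncture of $u$.

By Lemmas~\ref{lem:annulus} and~\ref{lem:end}, each interior end of $u$ slides onto an annulus $\{x=0,\ 0<\pm y\le\rho\}$. Replace this annulus by the cap that has the same outer boundary and ends in the chosen hemisphere. The result is a polygon $P(u,\epsilon)$. Different choices of $\epsilon$ give equivalent polygons. The planes have index $1$, so additivity of the index gives $\ind u=1-q$.

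We say that holomorphic polygons $u_n$ \emph{converge to $(u,\epsilon)$} if they converge to the corresponding building. Explicitly, up to translations:
\begin{itemize}
\item $u_n\to u$ in $C^\infty_{\mathrm{loc}}$ away from the punctures, and the strip-like ends stay uniformly close to their chords;
\item at each interior puncture a rescaling of $u_n$ converges to the chosen plane, and the annulus between the two pieces stays close to the neck.
\end{itemize}

\begin{lemma}\label{lem:stable}
Suppose that $u_n$ has the rim of $P_{\sigma_n}$, that $\sigma_n\to\sigma>0$, and that $u_n$ converges to $(u,\epsilon)$. Then $P(u_n)=P(u,\epsilon)^{\sigma_n}$ for large $n$.
\end{lemma}

\begin{proof}
We slide $P(u_n)$ into $P(u,\epsilon)$, enlarged by a collar. Near $\pa D$ both surfaces lift through $\Phi$, and we slide vertically. On compact parts of $u$ we use that $C^1$-close transverse immersions differ by a unique small sliding and reparametrization. On compact parts of the planes we do the same, and then slide onto $H^\pm$. Finally, cut each connecting annulus along the level circles $h=\pm\rho^2$ near its two ends, and apply Lemma~\ref{lem:annulus}.

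These slidings agree on overlaps, since there they are either small or take place in the neighborhood $N$ of Lemma~\ref{lem:annulus}. They define an orientation preserving local diffeomorphism from $P(u_n)$ to a disk. It maps the boundary homeomorphically onto $\pa(\sigma_nP)$. By degree, it is a diffeomorphism onto the region bounded by this curve.
\end{proof}

\subsection{Compactness}

The rims of the $P_\sigma$ may have double points and degenerate chords. We therefore prove compactness directly, using Lemma~\ref{lem:compare} to rule out pinching at the boundary.

\begin{lemma}\label{lem:compact}
Let $\sigma_n\to\sigma>0$, and let $u_n$ be holomorphic polygons with $P(u_n)\sim P_{\sigma_n}$. Then a subsequence converges to $(u,\epsilon)$, where $u$ is a punctured holomorphic polygon with the rim of $P_\sigma$.
\end{lemma}

\begin{proof}
Constants denoted $C$ are independent of $n$. Area means $d\alpha$-area, which is comparable to $\int|\pi\,dv_n|^2$. The integral of $|\alpha|$ over the rims is bounded, so the Hofer energies are bounded by Stokes' theorem.

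\smallskip\noindent\emph{Step 1: the $\R$-component.}
By \eqref{eq:CR}, the Laplacian of $a_n$ is $v_n^*d\alpha$ and its normal derivative along the edges is $v_n^*\alpha$. At a puncture $\zeta_i$ we have $a_n=\mp(T_i/\pi)\log|\zeta-\zeta_i|+O(1)$. Up to a constant, $a_n$ is therefore the Neumann potential of a measure on $D$ of total variation at most $C$. The Neumann kernel has gradient at most $C/|\zeta-\zeta'|$. Hence
\begin{equation}\label{eq:pot}
\int_{D\cap B_r(\zeta)}|\nabla a_n|\le Cr\qquad\text{for all $\zeta$ and $r$.}
\end{equation}

\smallskip\noindent\emph{Step 2: small area near the boundary.}
Lemma~\ref{lem:compare} gives neighborhoods $U_n$ of $\pa D$ on which $v_n=\Phi(\psi_n,f_n)$. Here $\psi_n$ takes values in $\sigma_nP$, we have $f_n=g_{\sigma_n}\circ\psi_n$ on the edges, and $|f_n|\to\infty$ at the frontier of $U_n$. We note a lifting property.

\begin{itemize}
\item[$(*)$] For every $K$ there are $\eta,L>0$ such that the following holds. If a path starts on an edge and satisfies $\int|v_n^*\alpha|\le K$ and $\ell=\int|\pi\,dv_n|\le\eta$, then it stays in $U_n\cap\{|f_n|\le L\}$, and its image under $\psi_n$ has length at most $L\ell$.
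\end{itemize}

Indeed, while $|f_n|\le\sup_n\|g_{\sigma_n}\|_\infty+K+1$, the lift lies in a fixed compact set, on which $|d\psi_n|\le C|\pi\,dv_n|$. Since $df_n=v_n^*\alpha-\psi_n^*\lambda$, this bound on $|f_n|$ is never reached if $\eta$ is small.

We now argue as in the Courant--Lebesgue lemma. Parametrize $u_n$ so that $\sigma_n^{-1}\psi_n$ maps three fixed points of $\pa D$ to three fixed points of $\pa P$. Choose $r_0$ so that no ball of radius $r_0$ contains two of the former. Given $\zeta\in\pa D$ and a large integer $M$, one of the first $M$ dyadic annuli in $B_{r_0}(\zeta)$ carries area at most $C/M$. By Cauchy--Schwarz and \eqref{eq:pot}, this annulus contains a circular crosscut of $D$, avoiding the punctures, on which
\[
\int|v_n^*\alpha|\le C,\qquad\int|\pi\,dv_n|\le CM^{-1/2}.
\]
By $(*)$, its image under $\psi_n$ has length $O(M^{-1/2})$. The endpoints of the image divide $\pa(\sigma_nP)$ into an arc of length $O(M^{-1/2})$ and a long arc. The long arc contains at least two of the three marked points. So the arc of $\pa D$ around $\zeta$ maps to the shorter one.

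By Stokes' theorem, the area of the region cut off around $\zeta$ is the integral of $\lambda$ over a loop of length $O(M^{-1/2})$. Thus the area of $u_n$ on $B_r(\zeta)$ and the length of $\psi_n(\pa D\cap B_r(\zeta))$ tend to zero with $r$, uniformly in $n$ and $\zeta\in\pa D$. In particular the punctures stay apart, and we may assume that they converge.

\smallskip\noindent\emph{Step 3: convergence near the boundary.}
Measure gradients in metrics with strip-like ends. Suppose that $|du_n|\to\infty$ along points tending to $\pa D$. Rescaling as in \cite{Ho} gives a nonconstant plane or half-plane with bounded gradient, and by Step 2 it has zero area. It therefore lies over one trajectory and is given by a holomorphic function $a+iz$, with $z$ constant on the boundary. The derivative of this function is bounded, hence constant by reflection and Liouville's theorem. The estimate \eqref{eq:pot} is scale invariant and forces the constant to vanish. This is a contradiction.

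So all derivatives of $u_n$ are bounded on a fixed collar of $\pa D$, including the ends. Together with Step 2, this shows that $\pi\,dv_n\to0$ along the ends, uniformly in $n$. Apply $(*)$ to the segments $\{s\}\times[0,1]$. The ends lift to $\sigma_nP\times[-L,L]$, and their projections approach the corners uniformly. Any limit thus has the chords of $P_\sigma$. Its excesses vanish, since its ends project into convex sectors.

\smallskip\noindent\emph{Step 4: the interior.}
At each interior point where the gradient blows up, a finite energy plane bubbles off \cite{Ho}. Its area is the period of a contractible orbit, and so is bounded below. After passing to a subsequence there are finitely many such points, and away from them translates of $u_n$ converge to a finite energy curve $u$. The boundary of $u$ covers the arcs of the rim, so $\pi\,dv\not\equiv0$. An interior or boundary zero of $\pi\,dv$ would have positive order and would persist for large $n$. Hence there are none.

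Let $\zeta$ be a bubbling point. The integral of $v^*\alpha$ over small circles around $\zeta$ tends to the area lost at $\zeta$, which lies in $(0,E)$. So $\zeta$ is a negative puncture at a short contractible orbit. Since $\pi\,dv_n$ is an isomorphism everywhere, the image under it of the radial vector winds once along such a circle, in a trivialization over the enclosed disk. The puncture therefore has winding $1$. By \eqref{eq:wind} its orbit has $\CZ\le2$, and so it is a neck.

The period of a neck is minimal among contractible orbits. Thus the plane takes up all the lost area, and the area of the connecting annulus tends to zero. Every sequence of circles in the middle of this annulus then subconverges to a contractible orbit of the same period. These orbits are isolated. By connectedness the annulus stays close to the neck and the plane is asymptotic to it. By Lemma~\ref{lem:planes} the plane is $u^+$ or $u^-$.
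\end{proof}

\subsection{Proofs of the theorems}

We need the family $P_\sigma$ to be generic.

\begin{lemma}\label{lem:generic}
The family $g_\sigma$ can be chosen so that the parametrized spaces of punctured holomorphic polygons with $q\ge1$ are transversely cut out over $0<\sigma<1$. In particular $q\ge2$ does not occur there.
\end{lemma}

\begin{proof}
By Stokes' theorem there are no such curves for $\sigma$ below some $\sigma_1>0$. For $\sigma_1<\sigma<1$, allow $g_\sigma$ to vary by functions $b(\sigma,\cdot)$ supported on a small arc inside one edge. This moves the boundary condition in the direction $bR$, which is transverse to $\R\times v(\dot D)$.

An element of the cokernel of the normal operator solves the adjoint Cauchy--Riemann equation. If it annihilates all these variations, then it vanishes on the arc, and hence everywhere by unique continuation. The Sard--Smale theorem now gives the first claim. Modulo translation, the parametrized space has dimension $1-q$.
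\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Only existence remains. Let $I\subset(0,1]$ be the set of $\sigma$ for which some holomorphic polygon satisfies $P(u)\sim P_\sigma$. It is nonempty by Lemma~\ref{lem:start}. It is open by Lemmas~\ref{lem:index}, \ref{lem:regular} and~\ref{lem:stable} and by \eqref{eq:collar}. So it suffices to show that $\sigma_*=\sup I$ belongs to $I$.

Suppose not, and take $\sigma_n\in I$ increasing to $\sigma_*$. Lemma~\ref{lem:compact} gives a limit $(u,\epsilon)$ with $q$ interior punctures. By Lemma~\ref{lem:stable}, $P(u,\epsilon)=P(u_n)^{\sigma_*}$ for large $n$. Hence $P(u,\epsilon)\sim P_{\sigma_*}$ by \eqref{eq:collar}. As $\sigma_*\notin I$, we must have $q\ge1$. If there are no necks, this is already a contradiction.

Otherwise $J$ is regular. Since $\ind u=1-q\le0$, it follows that $\sigma_*<1$. By Lemma~\ref{lem:generic}, $q=1$ and $u$ is a transversely cut out point of the parametrized moduli space. The planes $u^\pm$ are transversely cut out as well, and the neck is a simple nondegenerate orbit.

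We use the standard gluing theorem at such an orbit; see for example \cite[Section 5]{Pa}. It says that a building with transversely cut out pieces is the limit of a continuous family of solutions, parametrized by the length of the gluing cylinder. The gluing takes place away from the boundary. It gives two continuous families of disks
\[
\bigl(\sigma^\pm(t),u^\pm_t\bigr),\qquad t\ge t_0,
\]
where $u_t^\pm$ has the rim of $P_{\sigma^\pm(t)}$. As $t\to\infty$, we have $\sigma^\pm(t)\to\sigma_*$ and $u_t^\pm$ converges to $(u,\pm)$.

These disks have index $1$, so they are holomorphic polygons by Lemma~\ref{lem:index}. Both polygons $P(u,\pm)$ are equivalent to $P_{\sigma_*}$. By Lemma~\ref{lem:stable} and \eqref{eq:collar}, $P(u_t^\pm)\sim P_{\sigma^\pm(t)}$ for large $t$. In particular $\sigma^\pm(t)\in I$, and so $\sigma^\pm(t)<\sigma_*$.

By the intermediate value theorem there are arbitrarily large $t,t'$ with $\sigma^+(t)=\sigma^-(t')$. Lemma~\ref{lem:unique} shows that $u^+_t$ and $u^-_{t'}$ agree up to translation. This is impossible, because the two families converge to different buildings.

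Thus $1\in I$. Equivalent polygons have the same rim, and hence the same monomial and sign. Together with part (a), this gives $\pa_{\mathrm H}=\pa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:book}]
Injectivity is Theorem~\ref{thm:main}(a). For surjectivity, repeat the argument above with equality of polygons in place of equivalence. Since $B$ is invariant under the flow, all the disks that occur avoid $\R\times B$. Steps 1--3 of Lemma~\ref{lem:compact} do not use admissibility, so we only need to exclude interior bubbling.

By \cite{Ho}, a bubble would produce a closed orbit that is a $C^0$-limit of loops contractible in $Y\setminus B$. An orbit outside $B$ has nonzero intersection number with a page, so it is not such a limit. Loops close to a cover of a component of $B$ are essential in a punctured tubular neighborhood of that component. This neighborhood is $\pi_1$-injective in $Y\setminus B$, because the page is not a disk. Hence no bubbling occurs.
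\end{proof}

\appendix

\section{Surfaces near a neck}\label{app}

Fix a neck $\gamma$, and let $N=\{|\sqrt2x+y|<\rho_0,\ |\sqrt2x-y|<\rho_0\}$ for small $\rho_0$. We take $\rho\ll\rho_0$. Each component of a level set of $h$ in $N\setminus\gamma$ is a cylinder whose flow lines are parametrized by a circle.

\begin{lemma}\label{lem:annulus}
Let $S\to N$ be a compact immersed annulus transverse to $R$. Suppose that its boundary circles are homotopic to $\gamma$ and lie in nonzero levels $h=c_0$ and $h=c_1$, where $c_0<c_1$. Then $S$ slides within $N$ onto the rotation invariant annulus over any curve that has $dh>0$ and joins the same levels in the same quadrants.
\end{lemma}

\begin{proof}
Each boundary circle lies in a quadrant, so its projection to the $(x,y)$-plane does not wind around the origin. The intersection number of $S$ with $\gamma$ is therefore zero. All intersections have the same sign, so there are none.

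Since $dh(R)=0$ and $dh\ne0$ on $N\setminus\gamma$, the function $h|_S$ has no critical points. It thus fibers $S$ by circles. Each circle lies in one level cylinder, and maps to the space of flow lines of that cylinder by a local diffeomorphism of degree $\pm1$. By continuity, the cylinders that occur are determined by the two quadrants. The invariant annulus has the same description, and we slide one onto the other within these cylinders.
\end{proof}

\begin{lemma}\label{lem:end}
Consider a holomorphic end at $\gamma$ with winding $1$. Eventually it lies in one quadrant and is fibered by level circles of $h$. We have $h>0$ on a positive end and $h<0$ on a negative end.
\end{lemma}

\begin{proof}
The frame $(\pa_x,\pa_y)$ winds once relative to a trivialization over a spanning disk. So $(x,y)=e^{-\mu|s|}(e(t)+o(1))$, where $e$ has winding number zero in the plane. By the eigenvalue equation, $e$ turns in a fixed direction relative to the linearized flow. It can therefore cross the invariant lines $\{h=0\}$ in only one direction, and hence does not meet them. Thus $h=e^{-2\mu|s|}(h(e(t))+o(1))$ with derivatives, and the first claim follows.

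The form $d\alpha$ vanishes on level sets of $h$, so a level circle $h=c$ has action $2\pi(\delta^2-c)$. By Stokes' theorem this is less than the period of $\gamma$ on a positive end and greater on a negative end.
\end{proof}

The existence of the two planes in the next lemma, for a suitable $J$, is due to Fish and Siefring \cite{FS}. The uniqueness argument is Siefring's \cite{Si2}.

\begin{lemma}\label{lem:planes}
For every cylindrical $J$ there are exactly two finite energy planes $u^\pm$ asymptotic to $\gamma$, up to translation. They are transversely cut out. Their projections are transverse to $R$ and slide onto $H^\pm$, by slidings that stay in $N$ near the puncture.
\end{lemma}

\begin{proof}
On a plane, the number of zeros of $\pi\,dv$ is the winding minus one \cite{HWZ2}. By \eqref{eq:wind}, a plane asymptotic to $\gamma$ therefore has winding $1$ and is transverse to $R$. It is an immersed plane of index $1$, and such planes are transversely cut out by \cite[Theorem 1]{We}.

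No contractible orbit has smaller period than $\gamma$, so these planes cannot break as $J$ varies. Over a path of cylindrical structures their moduli space, modulo translation, is thus a finite covering. The sliding class is locally constant on it. This follows from $C^1$-closeness on compact sets, and from Lemmas~\ref{lem:annulus} and~\ref{lem:end} near the puncture. It therefore suffices to treat one $J$.

On the belt sphere the meridians are Legendrian. By \eqref{eq:reeb}, $\pi\pa_\theta$ is a positive multiple of $x(4x\,\pa_\theta-r^2\pa_y)$. The line spanned by $4x\,\pa_\theta-r^2\pa_y$ is transverse to the meridians, also along the equator. Along the sphere, choose $J$ to be rotation invariant, to exchange these two line fields, and to be the lift of the standard structure of the $(r,\theta)$-plane near the poles.

For the induced complex structure $j$ on $H^\pm$, the form $\alpha\circ j$ is a function of $r$ times $dr$. So \eqref{eq:CR} can be solved for $a$. Since $\pi\pa_\theta$ vanishes linearly at the equator, $H^\pm$ is conformally a plane. We obtain finite energy planes $u^\pm$ over $H^\pm$, and distinct translates of each are disjoint.

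Let $u$ be any plane asymptotic to $\gamma$. As $\CZ(\gamma)=2$, the decaying eigenfunctions of winding $1$ form a line, and $u^\pm$ realize its two rays. After a translation, $u$ has the same leading term as one of them, say $u^+$. Suppose that $u\neq u^+$. By \cite{Si1}, the difference of their ends is then governed by a faster decaying eigenfunction, which has winding number $\omega\le-1$ in the frame $(\pa_x,\pa_y)$.

The intersection number of two such planes is $\omega$ plus a term that depends only on their relative homology classes. This term vanishes for two translates of $u^+$. It does not change when a class in $H_2(Y)$ is added, because $\gamma$ is null-homologous. Hence $u\cdot u^+=\omega<0$, which contradicts positivity of intersections.
\end{proof}

\end{document}
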